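\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Stability for reaction cross diffusion systems]
{A short proof of stability and existence for reaction cross diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacobs proved that weak solutions of a two species tissue growth model are
stable when the viscosity vanishes and the convex internal energy varies.
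Existence of solutions and the Hele-Shaw limit follow in every dimension.
We give a short proof of his theorem in its full generality. By comparing a
forward and a backward difference quotient, we show that the product of the
pressure with any first derivative of the density passes to the weak limit,
whatever the convex energies are. Strong convergence of the pressure gradient
then needs neither an energy identity for the limit nor convergence of the
energies of the solutions.
\end{abstract}

\maketitle

\section{Introduction}

We study the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho_i-\nabla\cdot(\rho_i(\nabla p-V))
   =\rho_1F_{i,1}(p,n)+\rho_2F_{i,2}(p,n), & i=1,2,\\
\rho p=z(\rho)+z^*(p), & \rho=\rho_1+\rho_2,\\
\partial_tn-\alpha\Delta n=-n(c_1\rho_1+c_2\rho_2)
\end{cases}
\end{equation}
in $Q_\infty$, where $Q_T:=(0,T)\times\RR^d$. It describes two cell populations
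that consume a nutrient $n$ and are moved by a drift $V$ and a common pressure
$p$. The pressure is tied to the total density by an energy $z$ with convex
conjugate $z^*$. The constants $\alpha>0$, $c_1$, $c_2$ are fixed.

A \emph{drift} will be a vector field with $V\in L^2(Q_T)$ for all $T<\infty$
and $\nabla\cdot V\in L^\infty(Q_\infty)$. An \emph{energy} will be a function
$z:\RR\to\RR\cup\{+\infty\}$ such that
\begin{enumerate}[(z1)]
\item $z$ is convex and lower semicontinuous,
\item $z(0)=0$ and $z=+\infty$ on $(-\infty,0)$,
\item $z(a)<\infty$ for some $a>0$.
\end{enumerate}
Put $G_j:=F_{1,j}+F_{2,j}$. Of the following conditions, the first two are
always in force and the third is assumed only where stated:
\begin{enumerate}[(F1)]
\item each $F_{i,j}:\RR\times[0,\infty)\to\RR$ is bounded and continuous,
\item $F_{1,2}\geq0$ and $F_{2,1}\geq0$,
\item $G_1(p,n)$ and $G_2(p,n)$ are nonincreasing in $p$.
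\end{enumerate}

The equations do not smooth the individual densities, so limits of the fluxes
$\rho_i\nabla p$ are usually identified by proving that the pressure gradient
converges strongly. For power laws this was done through second order estimates
in \cite{GPS19} and, for the one dimensional Hele-Shaw limit, in \cite{BPPS20}.
Price and Xu \cite{PX20} replaced those estimates by an energy argument, which
Liu and Xu \cite{LX21} carried over to the Hele-Shaw limit. David \cite{Dav22}
and He, Li and Perthame \cite{HLP23} gave streamlined versions, again for power
laws. General energies were treated by Jacobs \cite[Theorem 5.5]{Jac21}, and it
is his theorem that we reprove. For scalar equations with varying
nonlinearities, see also \cite{DET16}.

We use the variables of \cite{Jac21}, namely $q=z^*(p)$ and
\begin{equation}\label{eq:e}
e(a):=az(a)-2\int_0^az(x)\,dx\quad\text{if }z(a)<\infty,
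\qquad e(a):=+\infty\quad\text{otherwise}.
\end{equation}
Write $p=P(q)$ for the inverse change of variables and add a viscosity
$\gamma\geq0$. The system becomes
\begin{equation}\label{eq:system_q}
\begin{cases}
\partial_t\rho_i-\nabla\cdot\big(\frac{\rho_i}{\rho}\nabla q+\gamma\nabla\rho_i
  -\rho_iV\big)=\sum_j\rho_jF_{i,j}(P(q),n), & i=1,2,\\
q\in\partial e(\rho),\\
\partial_tn-\alpha\Delta n=-n(c_1\rho_1+c_2\rho_2),
\end{cases}
\end{equation}
and the total density solves
\begin{equation}\label{eq:sum}
\partial_t\rho=\nabla\cdot(\nabla q+\gamma\nabla\rho-\rho V)+\mu,
\qquad \mu=\sum_j\rho_jG_j(P(q),n).
\end{equation}

Consider solutions $(\rho_k,q_k)$, with energies $e_k$, that converge weakly to
$(\rho,q)$. The proof in \cite{Jac21} first shows by duality that
$q\in\partial e(\rho)$ and that $e_k(\rho_k)$ and $e_k^*(q_k)$ converge to
$e(\rho)$ and $e^*(q)$. It then proves an energy identity for the limit, up to
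the initial time, and compares it with the energy inequalities of the sequence.
The arguments for the Hele-Shaw limit of power laws likewise identify the
limiting relation first, and deduce from it that $p\,\partial_t\rho=0$.

We bypass these steps. As in \cite{LX21,Dav22,HLP23}, we test \eqref{eq:sum}
with $q_k-q$, here multiplied by a cutoff $\vp$. The time derivative and the
drift then disappear, because
\begin{equation}\label{eq:key_intro}
\langle\partial_t\rho_k,\vp(q_k-q)\rangle\to0,\qquad \rho_k\nabla(q_k-q)\wto0.
\end{equation}
Our main observation (Proposition \ref{prop:key}) is that \eqref{eq:key_intro}
follows from the natural bounds for an \emph{arbitrary} sequence of convex
energies. Convexity compares $q_k$ times a difference quotient of $\rho_k$ with
the same quotient of $e_k(\rho_k)$, and the inequality reverses with the sign of
the step $h$. When the forward and backward inequalities are subtracted, the
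energy cancels up to an error $O(h)$ that is uniform in $k$. Thus derivatives
may be replaced by difference quotients, which pass to the limit by the
Aubin--Lions lemma.

The two convexity inequalities are classical. They underlie the chain rule of
Alt and Luckhaus \cite{AL83}, the energy identity in \cite{Jac21}, and David's
proof of $p\,\partial_t\rho=0$ (see \cite{Dav22,HLP23}). The difference is that
we use them to exchange two limits along the sequence, so that nothing has to be
known about the limit pair. The relation $q\in\partial e(\rho)$, the fluxes and
the sources are identified last, by pointwise arguments, when $q_k$ is already
known to converge almost everywhere.

\subsection{Main results}
The precise form of the following statement is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let energies $z_k$ converge pointwise to an energy $z$, and let $\gamma_k\to0$.
Assume that $z$ is differentiable on $(0,\infty)$ or that (F3) holds. Fix
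nonnegative data $\rho_i^0\in L^1\cap L^\infty$ and $n^0\in L^2$ with
$e(\rho_1^0+\rho_2^0)\in L^1$. Then weak solutions of the corresponding systems
\eqref{eq:system_q} with $\nabla\rho_k\in L^2(Q_T)$ for all $T$ have limit
points, and each limit point solves \eqref{eq:system_q} with energy $z$ and
$\gamma=0$.
\end{theorem}

No uniform bound on $\nabla\rho_k$ is assumed. Our hypotheses are implied by
those of \cite[Theorem 5.5]{Jac21}, where the third condition on $z$ is more
restrictive. Existence of solutions and the incompressible limit
\cite[Theorems 1.1--1.3]{Jac21} are recovered in Corollaries \ref{cor:existence}
and \ref{cor:HS}.

We supply two points that are not written out in \cite{Jac21}. One is the
construction of approximate solutions. The other concerns the borderline case
$z(\norm{\rho_1^0+\rho_2^0}_\infty)=+\infty$, which the statement allows and in
which the initial energies $\int e_k(\rho_1^0+\rho_2^0)$ can be unbounded. The
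appendix is needed only for that case.

\subsection{Limitations and other directions}
We prove convergence of $\nabla q_k$ on compact subsets of $Q_\infty$, which is
all that the theorem requires. The argument uses that both species have the same
drift, since $q$ is a monotone function of $\rho$ but not of $\rho_i$. Distinct
drifts have recently been treated by other methods, in one dimension by
Skrzeczkowski \cite{Skr26} and on the torus of any dimension by Makida and
Murakawa \cite{MM26}. Those results concern a fixed differentiable pressure law.

\subsection{Paper outline}
Section \ref{sec:convex} contains the facts about convex functions of one
variable that we need. Section \ref{sec:cc} proves \eqref{eq:key_intro}, and
Section \ref{sec:estimates} derives the a priori bounds. The theorem and its
corollaries are proved in Section \ref{sec:main}. No result of \cite{Jac21} is
used.

\section{The change of pressure variable}\label{sec:convex}

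For an energy $z$, with $e$ as in \eqref{eq:e}, set
\[
\Gamma:=\{(a,s)\in[0,\infty)^2:s\in\partial e(a)\},\qquad
P(s):=\inf_{x>0}\frac{z(x)+s}{x}=\sup\{b:z^*(b)\leq s\}\quad(s\geq0).
\]
The function $P$ is concave and nondecreasing, and it is the inverse
$(z^*)^{-1}$ of \cite{Jac21}. It can happen that $P(0)=-\infty$. By the next
lemma this value occurs only where the density vanishes, so we may set
$F_{i,j}(-\infty,n):=0$.

\begin{lemma}\label{lem:graph}
The function $e$ is convex, nonnegative, and continuous on the interval where it
is finite. For $a>0$ and $s\geq0$,
\begin{equation}\label{eq:graph}
(a,s)\in\Gamma\iff P(s)=\frac{z(a)+s}{a},
\end{equation}
and in that case $P(s)\in\partial z(a)$ and $z^*(P(s))=s$. If $\delta>0$ and
$z(2\delta)<\infty$, then
\begin{equation}\label{eq:small}
(a,s)\in\Gamma,\ a\leq\delta\quad\Longrightarrow\quad s\leq z(2\delta)-2z(\delta).
\end{equation}
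In particular, $(0,s)\in\Gamma$ if and only if $s=0$.
\end{lemma}

\begin{proof}
By (z1), $z$ is continuous on the interval where it is finite, and hence so is
$e$. The one-sided derivatives satisfy $e'_\pm(a)=az'_\pm(a)-z(a)$ for $a>0$.
Inside the interval this equals $z^*(z'_\pm(a))$, and $z^*$ is nonnegative and
nondecreasing by (z2). So $e$ is convex and nonnegative. Moreover,
$s\in\partial e(a)$ if and only if $b:=(z(a)+s)/a$ belongs to $\partial z(a)$,
that is, $z(x)\geq bx-s$ for all $x\geq0$. This is \eqref{eq:graph}, and then
$z^*(b)=ab-z(a)=s$. Finally, in \eqref{eq:small} we have
$s\leq e'_+(\delta)=\delta z'_+(\delta)-z(\delta)\leq z(2\delta)-2z(\delta)$,
which tends to $0$ with $\delta$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let energies $z_k$ converge pointwise to an energy $z$, and define
$e_k,\Gamma_k,P_k$ accordingly.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $\delta(\eps)>0$ such that $s\leq\eps$
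whenever $a\leq\delta(\eps)$ and $(a,s)$ lies in $\Gamma$ or in some $\Gamma_k$.
\item If $\Gamma_k\ni(a_k,s_k)\to(a,s)\in\RR^2$, then $(a,s)\in\Gamma$. If also
$a>0$, then $P_k(s_k)\to P(s)\in\RR$.
\item $P_k(s)\to P(s)\in\RR$ for every $s>0$.
\item $e_k(a)\to e(a)$ whenever $z(a)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:small} for $z$ and for all large $k$, and then
for the remaining $k$ by decreasing $\delta$. It implies (ii) when $a=0$.

Next let $0<a_k\to a\in(0,\infty]$ and $0\leq s_k\to s<\infty$ be arbitrary. For
$0<x<a$, convexity gives $z_k(a_k)/a_k\geq z_k(x)/x$ for large $k$. Hence
\begin{equation}\label{eq:chain}
\liminf_k\frac{z_k(a_k)+s_k}{a_k}\geq\lim_{x\uparrow a}\frac{z(x)+s}{x}
\geq P(s)\geq\limsup_kP_k(s_k),
\end{equation}
where the last inequality holds because $P_k$ is an infimum. The second term is
not $-\infty$, and it equals $(z(a)+s)/a$ if $a<\infty$. In (ii) the first term
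is $\liminf P_k(s_k)$, so equality holds throughout and \eqref{eq:graph}
applies.

For (iii), the function $(z_k(x)+s)/x$ has derivative $(e_k'(x)-s)/x^2$ almost
everywhere on its domain. By (i) it is nonincreasing on an interval $(0,\delta]$
independent of $k$. Apply \eqref{eq:chain} to subsequences of almost minimizers
$a_k\geq\delta$. Part (iv) is dominated convergence, since on $[0,a]$ we have
$2z_k(a/2)-z_k(a-x)\leq z_k(x)\leq\max(0,z_k(a))$ for large $k$.
\end{proof}

\section{Difference quotients and compensated compactness}\label{sec:cc}

Let $U=I\times B$ be the product of a bounded open interval and a ball. Brackets
denote the duality between $L^2(I;H^{-1}(B))$ and $L^2(I;H^1_0(B))$. Given a
direction $\xi\in\RR^{1+d}$ and $h\neq0$, we write
$\partial^hu:=(u(\cdot+h\xi)-u)/h$.

We use the Aubin--Lions lemma in the following form \cite{Sim87}. Let
$X\subset Y\subset Z$ be Banach spaces, with the first embedding compact and the
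second continuous. A sequence that is bounded in $L^2(I;X)$ and has time
derivatives bounded in $L^2(I;Z)$ is precompact in $L^2(I;Y)$. The next lemma is
a well known consequence; compare \cite[Lemma 5.1]{Lio98} and
\cite[Lemma 3.3]{Jac21}.

\begin{lemma}\label{lem:product}
If $u_k\wto u$ in $L^2(U)$, $v_k\wto v$ in $L^2(I;H^1(B))$, and $\partial_tu_k$
is bounded in $L^2(I;H^{-2}(B))$, then $u_kv_k\to uv$ in $\mathcal D'(U)$.
\end{lemma}

\begin{proof}
We have $u_k\to u$ strongly in $L^2(I;H^{-1}(B))$, while $\vp v_k\wto\vp v$ in
$L^2(I;H_0^1(B))$ for each $\vp\in C_c^\infty(U)$.
\end{proof}

The following proposition is the heart of the proof. The functions $f_k$ in it
are not required to converge.

\begin{prop}\label{prop:key}
Let $\rho_k\wto\rho$ in $L^2(U)$ and $q_k\wto q$ in $L^2(I;H^1(B))$, with
$\partial_t\rho_k$ bounded in $L^2(I;H^{-1}(B))$. Suppose that
$q_k\in\partial f_k(\rho_k)$ almost everywhere, where $f_k:\RR\to[0,\infty]$ is
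convex and $f_k(0)=0$. Then for every $\vp\in C_c^\infty(U)$,
\[
\langle\partial_t\rho_k,\vp(q_k-q)\rangle\to0
\qquad\text{and}\qquad
\int_U\vp\rho_k\nabla(q_k-q)\to0.
\]
\end{prop}

\begin{proof}
By linearity we may assume $\vp\geq0$. Fix $\xi\in\RR^{1+d}$. The derivatives
$\partial_\xi\rho_k$ are bounded in $L^2(I;H^{-1}(B))$, so they converge weakly
there to $\partial_\xi\rho$. The functions $w_k:=f_k(\rho_k)$ satisfy
$0\leq w_k\leq\rho_kq_k$, so they are bounded in $L^1(U)$. For small $h,l>0$,
convexity gives
\[
q_k\,\partial^h\rho_k\leq\partial^hw_k,\qquad
q_k\,\partial^{-l}\rho_k\geq\partial^{-l}w_k
\]
on the support of $\vp$. Subtract, and move the quotients from $w_k$ to $\vp$:
\begin{equation}\label{eq:two_quotients}
\int\vp q_k\,\partial^h\rho_k-\int\vp q_k\,\partial^{-l}\rho_k
\leq\int w_k\,(\partial^l\vp-\partial^{-h}\vp)\leq C(h+l),
\end{equation}
with $C$ independent of $k$.

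We let $l\to0$, then $k\to\infty$, then $h\to0$. A difference quotient is an
average of translates of the derivative, so the second integral tends to
$\langle\partial_\xi\rho_k,\vp q_k\rangle$ as $l\to0$. The first integral equals
$-\int\rho_k\,\partial^{-h}(\vp q_k)$. By Lemma \ref{lem:product} it tends to
$\int\vp q\,\partial^h\rho$ as $k\to\infty$, and this tends to
$\langle\partial_\xi\rho,\vp q\rangle$ as $h\to0$. Therefore
\[
\liminf_k\langle\partial_\xi\rho_k,\vp q_k\rangle
\geq\langle\partial_\xi\rho,\vp q\rangle
=\lim_k\langle\partial_\xi\rho_k,\vp q\rangle.
\]
The same holds for $-\xi$, so $\langle\partial_\xi\rho_k,\vp(q_k-q)\rangle\to0$.
The time direction gives the first claim. The space directions give the second,
since $\int\rho_k(q_k-q)\nabla\vp\to0$ by Lemma \ref{lem:product}.
\end{proof}

\section{A priori estimates}\label{sec:estimates}

Fix $T<\infty$, a drift $V$, and $0\leq\rho^0\in L^1\cap L^\infty(\RR^d)$, and put
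$M_0:=\norm{\rho^0}_\infty$. All our bounds come from the following inequality,
which is the easy half of the chain rule in \cite{AL83}.

\begin{lemma}\label{lem:test}
Let $0\leq\rho\in L^2(Q_T)$ solve $\partial_t\rho=\nabla\cdot(J-\rho V)+\mu$ with
$\rho(0)=\rho^0$, where $J,\rho V,\mu\in L^2(Q_T)$. Let $f:\RR\to[0,\infty]$ be
convex with $f(0)=0$. If $v\in L^2(0,T;H^1(\RR^d))$, $v\in\partial f(\rho)$ almost
everywhere, and $\rho\nabla v\in L^2(Q_T)$, then for almost every $t<T$,
\[
\int_{\RR^d}f(\rho(t))+\int_{Q_t}J\cdot\nabla v
\leq\int_{\RR^d}f(\rho^0)+\int_{Q_t}\big(\mu+\norm{\nabla\cdot V}_\infty\rho\big)v.
\]
\end{lemma}

\begin{proof}
We may assume $f(\rho^0)\in L^1$. Note that $0\leq f(\rho)\leq\rho v\in L^1(Q_T)$.
Set $\rho(s):=\rho^0$ for $s<0$ and integrate
\[
f(\rho(s))-f(\rho(s-h))\leq v(s)\big(\rho(s)-\rho(s-h)\big)
\]
over $Q_t$. Divide by $h$ and let $h\downarrow0$. As
$\partial_t\rho\in L^2(0,T;H^{-1})$, we get for almost every $t$
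\[
\int_{\RR^d}f(\rho(t))-\int_{\RR^d}f(\rho^0)
\leq\int_{Q_t}(\rho V-J)\cdot\nabla v+\mu v.
\]
The function $g:=\rho v-f(\rho)=f^*(v)$ satisfies
$g(y)-g(x)\geq\rho(x)(v(y)-v(x))$ at each fixed time. Difference quotients with
steps of both signs show that $\nabla g=\rho\nabla v$. Since $0\leq g\leq\rho v$,
we have $g(s)\in L^1\cap H^1$ for almost every $s$, and
$\int\rho V\cdot\nabla v=-\int g\,\nabla\cdot V
\leq\norm{\nabla\cdot V}_\infty\int\rho v$.
\end{proof}

For the rest of this section, $(\rho,q)$ takes values in $\Gamma$ and solves the
equation in \eqref{eq:sum} with $\rho(0)=\rho^0$. We assume that
\[
\rho,\ \rho V,\ \nabla q,\ \gamma\nabla\rho\in L^2(Q_T),\qquad
|\mu|+\norm{\nabla\cdot V}_\infty\rho\leq K\rho
\]
for a constant $K$. To bound the density we use the qualitative condition
\begin{equation}\label{eq:R}
\nabla(\rho-\lambda)_+\in L^2(Q_T)\quad\text{for every }\lambda>0,
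\end{equation}
which holds in particular if $\nabla\rho\in L^2(Q_T)$.

\begin{lemma}\label{lem:density}
Assume \eqref{eq:R} and let $\sigma:=\exp(-Kt)\rho$. Then $\sigma\leq M_0$ and,
if $\gamma>0$, $2\gamma\norm{\nabla\sigma}_{L^2(Q_T)}^2\leq\norm{\rho^0}_2^2$.
Moreover,
\begin{equation}\label{eq:entropy}
\int_{\RR^d}f(\sigma(t))\leq\int_{\RR^d}f(\rho^0)\quad\text{for almost every }t
\end{equation}
whenever $f:[0,M_0]\to[0,\infty)$ is continuous and convex with $f(0)=0$. In
particular $\norm{\sigma(t)}_1\leq\norm{\rho^0}_1$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:test} to $\sigma$. Its equation has
$J=\exp(-Kt)\nabla q+\gamma\nabla\sigma$ and a source that is at most
$-\norm{\nabla\cdot V}_\infty\sigma$. First let $f$ be smooth and convex, zero
on a neighborhood of $(-\infty,0]$, and affine near $+\infty$. By \eqref{eq:R},
$v=f'(\sigma)$ is admissible. Since $\Gamma$ is monotone, spatial increments of
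$q$ and $v$ never have opposite signs. Hence $J\cdot\nabla v\geq0$, and
\eqref{eq:entropy} holds for this $f$. If $f$ vanishes exactly on
$(-\infty,\lambda]$ with $\lambda>M_0$, we get $\sigma\leq\lambda$. The general
case of \eqref{eq:entropy} follows by approximation from below on $[0,M_0]$ and
Fatou's lemma. For the gradient bound, take $f(a)=a^2/2$ and $v=\sigma$.
\end{proof}

For the pressure we use Poincar\'e's inequality on a cube $\mathcal C$ of side
$\ell$, in the form
\begin{equation}\label{eq:poincare}
\norm{u}_{L^2(\mathcal C)}\leq C_d\,\ell\,\norm{\nabla u}_{L^2(\mathcal C)}
\quad\text{if $u$ vanishes on at least half of $\mathcal C$.}
\end{equation}
Fix a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and let $\chi_R(x):=\chi(\log|x|/\log R)$ for $R\geq2$. Write
\[
E(t):=\int_{\RR^d}e(\rho(t)),\qquad D(t):=\norm{\nabla q(t)}_{L^2(\RR^d)}.
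\]

\begin{lemma}\label{lem:pressure}
Suppose that $\norm{\rho(t)}_1+\norm{\rho(t)}_\infty\leq M$ on $(0,T)$. Then for
$\eps>0$ and almost every $t$,
\begin{gather}
|\{q(t)>\eps\}|\leq C_\eps,\qquad
\norm{(q(t)-\eps)_+}_2\leq C_\eps D(t),\qquad
\int_{\RR^d}\rho q(t)\leq C(1+D(t)),\label{eq:q}\\
\norm{q(t)\nabla\chi_R}_2\leq\eta_R\,(1+D(t)),
\quad\text{where $\eta_R\to0$ as $R\to\infty$}.\label{eq:cutoff}
\end{gather}
For $s=0$ and for almost every $s\in(0,T)$,
\begin{equation}\label{eq:energy}
E(t)+\frac12\int_s^tD^2\leq E(s)+C\quad\text{for almost every }t\in(s,T).
\end{equation}
The constants $C,C_\eps,\eta_R$ depend only on $d,M,K,T$ and the function
$\delta(\cdot)$ of Lemma \ref{lem:conv}(i).
\end{lemma}

\begin{proof}
On $\{q(t)>\eps\}$ we have $\rho>\delta(\eps)$, so this set has measure at most
$M/\delta(\eps)$. Tile $\RR^d$ by cubes of twice that volume and apply
\eqref{eq:poincare} to get the second bound. The third follows from
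$q\leq1+(q-1)_+$.

The gradient of $\chi_R$ is supported in $R\leq|x|\leq R^2$ and is bounded by
$C/(|x|\log R)$. It therefore tends to $0$ in $L^r$ for
$\max(d,2)\leq r\leq\infty$. If $d\leq2$, then \eqref{eq:cutoff} follows from
$q\leq1+(q-1)_+$. If $d\geq3$, Sobolev's inequality for $(q-\eps)_+\in H^1$ gives
$\norm{q}_{2d/(d-2)}\leq CD$ as $\eps\to0$, and we use H\"older's inequality.

Finally, apply Lemma \ref{lem:test} from time $s$ with $v=(q-\eps)_+$ and with
$f(a)=\int_0^a(e'-\eps)_+$ on the domain of $e$, $f=+\infty$ elsewhere. As before,
$\gamma\nabla\rho\cdot\nabla v\geq0$. Monotone convergence as $\eps\to0$ gives
$E(t)+\int_s^tD^2\leq E(s)+K\int_s^t\int\rho q$. Now use \eqref{eq:q} and Young's
inequality.
\end{proof}

\section{Main results}\label{sec:main}

Fix nonnegative data $\rho_1^0,\rho_2^0\in L^1\cap L^\infty(\RR^d)$ and
$n^0\in L^2(\RR^d)$, and let $\rho^0:=\rho_1^0+\rho_2^0$.

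\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:system_q} consists of nonnegative functions
$\rho_1,\rho_2,q,n\in L^1_\loc(Q_\infty)$ such that $(\rho,q)\in\Gamma$ almost
everywhere,
\[
\rho_i\in L^\infty(0,T;L^1\cap L^\infty),\qquad
\nabla q,\ \gamma\nabla\rho_i\in L^2(Q_T),\qquad n\in L^2(0,T;H^1)
\]
for all $T<\infty$, and the three evolution equations hold, with their initial
data, against test functions in $C_c^\infty([0,\infty)\times\RR^d)$. We set
$\rho_i/\rho:=0$ where $\rho=0$.
\end{definition}

A weak solution in the sense of \cite[Definition 5.1]{Jac21} has these
properties. Conversely, the further requirements made there are automatic when
$e(\rho^0)\in L^1$. The equations give $\partial_t\rho_i\in L^2(0,T;H^{-1})$, and
they extend to $H^1$ test functions by density. Lemma \ref{lem:pressure} gives
$q\in L^2(0,T;L^2_\loc)$, $e(\rho_i)\leq e(\rho)\in L^\infty(0,T;L^1)$, and
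$0\leq e^*(q)\leq\rho q\in L^1(Q_T)$.

We consider sequences of the following kind. In \cite{Jac21} one has $V_k=V$ and
$\nabla\rho_{i,k}\in L^2(Q_T)$.

\begin{itemize}
\item[(H)] The energies $z_k$ converge pointwise to an energy $z$ with
$e(\rho^0)\in L^1(\RR^d)$, and $0\leq\gamma_k\to0$. The drifts $V_k$ converge to
$V$ in every $L^2(Q_T)$ and have uniformly bounded divergence. For each $k$,
$(\rho_{1,k},\rho_{2,k},q_k,n_k)$ is a weak solution of \eqref{eq:system_q} for
$z_k,\gamma_k,V_k$ and the fixed data, and $\rho_k:=\rho_{1,k}+\rho_{2,k}$
satisfies \eqref{eq:R} for every $T$.
\end{itemize}

\begin{lemma}\label{lem:uniform}
Assume (H) and let $T<\infty$. Then $\rho_k$ is bounded in
$L^\infty(0,T;L^1\cap L^\infty)$, $\gamma_k\nabla\rho_k\to0$ in $L^2(Q_T)$, and
Lemma \ref{lem:pressure} holds with constants independent of $k$. Moreover,
$D_k(t):=\norm{\nabla q_k(t)}_2$ satisfies
\begin{equation}\label{eq:uniform}
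\sup_{0<\tau<T}\limsup_k\int_\tau^TD_k^2<\infty,\qquad
\lim_{\tau\to0}\limsup_k\int_0^\tau D_k=0.
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from Lemmas \ref{lem:density} and
\ref{lem:conv}(i). If $M_0=0$, then $\rho_k=q_k=0$. If $M_0>0$ and
$z(M_0)<\infty$, then $e_k(\rho^0)\leq\rho^0e_k(M_0)/M_0$ and
$e_k(M_0)\to e(M_0)$. So $\int_0^TD_k^2$ is bounded by \eqref{eq:energy}, which
implies \eqref{eq:uniform}. The borderline case $z(M_0)=\infty$ is treated in
Appendix \ref{app}.
\end{proof}

\begin{theorem}\label{thm:main}
Assume (H), (F1), (F2), and at least one of the following:
\begin{enumerate}[(a)]
\item $\partial z(a)$ consists of one point for every $a>0$;
\item (F3) holds.
\end{enumerate}
Then $(\rho_{1,k},\rho_{2,k},q_k,n_k)$ has limit points in
$\mathcal D'(Q_\infty)$. Each limit point $(\rho_1,\rho_2,q,n)$ is a weak solution
of \eqref{eq:system_q} with energy $z$, drift $V$, viscosity $0$ and the same
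data.
\end{theorem}

\begin{proof}
\emph{Step 1: Weak limits.}
By Lemma \ref{lem:uniform} and \eqref{eq:q}, every subsequence has a further
subsequence along which
\[
\rho_{i,k}\overset{*}{\wto}\rho_i\ \text{ in }L^\infty(Q_T),\qquad
q_k\wto q\ \text{ in }L^2(I;H^1(B))
\]
for all $T<\infty$, intervals $I\Subset(0,\infty)$ and balls $B$. The nutrients
solve heat equations with potentials uniformly bounded on $Q_T$, so they are
bounded in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. By the Aubin--Lions lemma we may
assume that $n_k\to n$ weakly in this space and almost everywhere. It suffices
to show that such a limit is a weak solution. It has the integrability required
in Definition \ref{def:weak}; for $\nabla q$ this is the first part of
\eqref{eq:uniform}.

By the equations, $\partial_t\rho_k$ is bounded in $L^2(I;H^{-1}(B))$ and
$\partial_t\rho_{i,k}$ is bounded in $L^2(I;H^{-2}(B))$. So Lemma
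\ref{lem:product} and Proposition \ref{prop:key} apply. Since the densities are
bounded, they yield
\begin{equation}\label{eq:weak_zero}
\rho_{i,k}(q_k-q)\wto0,\qquad\rho_k\nabla(q_k-q)\wto0
\qquad\text{in }L^2(I\times B).
\end{equation}

\smallskip\noindent
\emph{Step 2: The source has the right sign.}
Let $\mu_k$ be the source in \eqref{eq:sum}. We claim that
\begin{equation}\label{eq:source}
\limsup_k\int\vp\mu_k(q_k-q)\leq0\qquad\text{for }0\leq\vp\in C_c^\infty(Q_\infty).
\end{equation}

In case (a), $\Gamma$ is the graph of the continuous nondecreasing function $e'$
on $[0,\infty)$. By \eqref{eq:small}, the $q_k$ are uniformly bounded on $Q_T$ for
large $k$. Lemma \ref{lem:conv}(ii) and compactness then give
$q_k-e'(\rho_k)\to0$ in $L^\infty(Q_T)$. Hence, by Lemma \ref{lem:product},
\[
\int\vp(\rho_k-\rho)\big(e'(\rho_k)-e'(\rho)\big)
=\int\vp(\rho_k-\rho)\big(q_k-e'(\rho)\big)+o(1)\to0.
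\]
The product $(\rho_k-\rho)(e'(\rho_k)-e'(\rho))$ is nonnegative. By uniform
continuity of $e'$ on bounded sets, it is bounded away from zero where
$|e'(\rho_k)-e'(\rho)|\geq\eps$. Thus $q_k\to e'(\rho)$ locally in measure, hence
in $L^1_\loc$, and \eqref{eq:source} follows.

In case (b), the set $\{q=0\}$ contributes $o(1)$, because $\mu_k$ is bounded and
$\int_{\{q=0\}}\vp|q_k-q|=\int_{\{q=0\}}\vp q_k\to0$. On $\{q>0\}$, the
monotonicity of $G_j$ and $P_k$ gives
\[
\mu_k(q_k-q)\leq\sum_j\rho_{j,k}(q_k-q)\,G_j(P_k(q),n_k).
\]
The last factor is bounded, and it converges almost everywhere on this set by
Lemma \ref{lem:conv}(iii). So \eqref{eq:source} follows from
\eqref{eq:weak_zero}.

\smallskip\noindent
\emph{Step 3: Strong convergence of the pressure.}
Let $\vp=\omega(t)\chi_R(x)$ with $0\leq\omega\in C_c^\infty(I)$. Testing
\eqref{eq:sum} with $\psi_k:=\vp(q_k-q)$ gives
\begin{align*}
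\int\vp|\nabla(q_k-q)|^2={}&-\langle\partial_t\rho_k,\psi_k\rangle
+\int(\rho_kV_k-\gamma_k\nabla\rho_k)\cdot\nabla\psi_k
-\int\vp\nabla q\cdot\nabla(q_k-q)\\
&+\int\mu_k\psi_k-\int\omega(q_k-q)\nabla q_k\cdot\nabla\chi_R.
\end{align*}
On the right, the first term tends to zero by Proposition \ref{prop:key}. The
second does so by \eqref{eq:weak_zero}, as $V_k\to V$ and
$\gamma_k\nabla\rho_k\to0$ in $L^2$. The third tends to zero by weak convergence,
and the fourth is controlled by \eqref{eq:source}. By \eqref{eq:cutoff}, the norm
of $q_k\nabla\chi_R$ in $L^2(I\times\RR^d)$ is at most $C\eta_R$, and so is that
of its weak limit $q\nabla\chi_R$. Therefore
\[
\limsup_k\int\omega\chi_R|\nabla(q_k-q)|^2\leq C\eta_R
\]
with $C$ independent of $R$. Since $\chi_R=1$ for $|x|\leq R$, letting
$R\to\infty$ shows that $\nabla q_k\to\nabla q$ in $L^2_\loc(Q_\infty)$.

For $\eps>0$, the function $(q_k-q-\eps)_+$ vanishes where $q_k\leq\eps$. By
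\eqref{eq:q}, we may apply \eqref{eq:poincare} to it on any sufficiently large
cube, so it tends to zero in $L^2_\loc$. Hence $(q_k-q)_+\to0$ in $L^1_\loc$. As
$|q_k-q|=2(q_k-q)_+-(q_k-q)$ and $q_k\wto q$, we get $q_k\to q$ in $L^1_\loc$. We
pass to a subsequence that converges almost everywhere.

\smallskip\noindent
\emph{Step 4: The nonlinear terms.}
The sets $\Gamma^s:=\{a:(a,s)\in\Gamma\}$ are intervals with disjoint interiors.
At almost every point, Lemma \ref{lem:conv}(ii) shows that $\liminf\rho_k$ and
$\limsup\rho_k$ belong to $\Gamma^q$. The weak limit $\rho$ lies between them, so
$(\rho,q)\in\Gamma$.

The set $S$ consisting of $0$ and of those $s$ for which $\Gamma^s$ has more than
one point is countable. As observed in \cite{Jac21}, it follows that $\nabla q=0$
almost everywhere on $\{q\in S\}$, since the gradient of a Sobolev function
vanishes almost everywhere on each level set. On $\{q\notin S\}$ we have
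$\rho_k\to\rho>0$ almost everywhere. If $\theta_i$ is a weak-$*$ limit point of
$\rho_{i,k}/\rho_k\in[0,1]$, we therefore have $\theta_i\rho=\rho_i$ on
$\{q\notin S\}$. Together with Step 3, this gives
\begin{equation}\label{eq:flux}
\frac{\rho_{i,k}}{\rho_k}\nabla q_k\wto\theta_i\nabla q
=\frac{\rho_i}{\rho}\nabla q\qquad\text{in }L^2_\loc(Q_\infty).
\end{equation}

Next, we have
\[
\rho_{j,k}\big(F_{i,j}(P_k(q_k),n_k)-F_{i,j}(P(q),n)\big)\to0
\quad\text{almost everywhere.}
\]
Indeed, fix a point and a subsequence along which $\rho_k\to a$ at that point.
If $a=0$, use that $F_{i,j}$ is bounded. If $a>0$, use Lemma \ref{lem:conv}(ii)
and the continuity of $F_{i,j}$. By dominated convergence,
$\rho_{j,k}F_{i,j}(P_k(q_k),n_k)$ converges weakly-$*$ in $L^\infty(Q_T)$ to
$\rho_jF_{i,j}(P(q),n)$.

We can now pass to the limit in the weak formulations. The second part of
\eqref{eq:uniform} extends \eqref{eq:flux} to test functions that do not vanish
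near $t=0$. The viscous terms $\gamma_k\int\rho_{i,k}\Delta\psi$ tend to zero for
each test function $\psi$. Finally, $\rho_{i,k}V_k$ and $\rho_{i,k}n_k$ are
products of a weakly and a strongly convergent sequence.
\end{proof}

To deduce existence we need approximate solutions. Since the theorem lets the
energy and the drift vary, it is enough to construct them in a regular case,
where the usual Galerkin method applies.

\begin{lemma}\label{lem:approx}
Let $\gamma>0$, let the drift $V$ be bounded on each $Q_T$, and let the energy $z$
be smooth on $[0,\infty)$ with $z''$ of bounded support. Then
\eqref{eq:system_q} has a weak solution.
\end{lemma}

\begin{proof}
Put $r:=\rho_1^++\rho_2^+$ and $A_i:=\rho_i^+z''(r)$, so that $0\leq A_i\leq C$.
With $K:=\norm{\nabla\cdot V}_\infty+\max_j\norm{G_j}_\infty$, consider
\begin{align*}
\partial_t\rho_i&=\nabla\cdot(\gamma\nabla\rho_i+A_i\nabla\rho-\rho_i^+V)
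 +\textstyle\sum_j\rho_j^+F_{i,j}(z'(r),n^+),\\
\partial_tn&=\alpha\Delta n-n^+\textstyle\sum_jc_j\min(\rho_j^+,M_0\exp(Kt)).
\end{align*}
In the unknown $u=(\rho,\kappa\rho_1,n)$, the diffusion matrix has diagonal
$(\gamma+A_1+A_2,\gamma,\alpha)$ and the single off-diagonal entry $\kappa A_1$.
It is bounded, continuous in $u$, and uniformly positive definite for small
$\kappa>0$. The remaining terms are continuous in $u$ and bounded by $C_T|u|$.
Take Galerkin approximations on balls, using Dirichlet eigenfunctions. Testing
with $u$ bounds them in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and hence in
$H^1(0,T;H^{-1})$, independently of the dimension and the radius. The system is
linear in $\nabla u$, so the Aubin--Lions lemma lets us send both to infinity.
We obtain a global solution on $\RR^d$ in these spaces.

Testing with the negative parts and using (F2) gives $\rho_i,n\geq0$. Let
$q:=\rho z'(\rho)-z(\rho)$. Then $(\rho,q)\in\Gamma$,
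$A_i\nabla\rho=\frac{\rho_i}{\rho}\nabla q$, and $P(q)=z'(\rho)$ where $\rho>0$.
Lemma \ref{lem:density} gives the required $L^1$ bound and $\rho\leq M_0\exp(Kt)$.
So all truncations are inactive.
\end{proof}

\begin{cor}\label{cor:existence}
Let $V$ be a drift and $z$ an energy with $e(\rho^0)\in L^1(\RR^d)$. If (a) or (b)
holds, then \eqref{eq:system_q} with $\gamma=0$ has a weak solution.
\end{cor}

\begin{proof}
Write $z=\sup_j\ell_j$ with countably many affine functions $\ell_j$. Let
$\tilde z_k$ be a mollification of $\max_{j\leq k}\ell_j$ within uniform distance
$1/k$ of it. Put $z_k:=\tilde z_k-\tilde z_k(0)$ on $[0,\infty)$ and
$z_k:=+\infty$ elsewhere. Let $\gamma_k=1/k$, and let $V_k$ be space-time
mollifications of $V$, extended by zero to $t<0$. The solutions given by Lemma
\ref{lem:approx} satisfy (H), so Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:HS}
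Assume (F3) and $\rho^0\leq1$. For $m>1$, take any weak solution of
\eqref{eq:system_q} with $\gamma=0$ and energy $z_m(a)=a^m/(m-1)$, $a\geq0$. These
solutions have limit points as $m\to\infty$. Each of them is a weak solution for
the energy $z_\infty$ that equals $0$ on $[0,1]$ and $+\infty$ elsewhere.
\end{cor}

\begin{proof}
We have $z_m\to z_\infty$ pointwise and $e_\infty(\rho^0)=0$. Since
$q_m=\rho_m^m$, the function $(\rho_m-\lambda)_+$ is a Lipschitz function of
$q_m$. Thus \eqref{eq:R} holds, and Theorem \ref{thm:main} applies.
\end{proof}

We finish by returning to the original pressure. Given a weak solution of
\eqref{eq:system_q} with $\gamma=0$, let $p:=P(q)$. By Lemma \ref{lem:graph}, $p$
is finite on $\{\rho>0\}$, and $\rho p=z(\rho)+z^*(p)$ wherever $p$ is finite.
Since $p$ may equal $-\infty$ in vacuum, its gradient is understood through
truncation, as in \cite{Jac21}: it is $\nabla P(\max(q,\eps))$ on $\{q>\eps\}$ and
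zero on $\{q=0\}$. The concave function $P$ is Lipschitz on $[\eps,\infty)$, and
$1/\rho$ is a supergradient of $P$ at $q>0$ by \eqref{eq:graph}. The Sobolev chain
rule gives $\nabla p=\nabla q/\rho$ on $\{q>0\}$. Hence
$\rho_i\nabla p=\frac{\rho_i}{\rho}\nabla q\in L^2(Q_T)$, and
$(\rho_1,\rho_2,p,n)$ solves \eqref{eq:system}.

\appendix
\section{Unbounded initial energies}\label{app}

We prove \eqref{eq:uniform} when $z(M_0)=\infty$. Since $e(\rho^0)\in L^1$, both
$e$ and $z$ are still finite on $[0,M_0)$. We use the familiar way of bounding
the length of a gradient flow by comparing its energy with its dissipation
(compare \cite{Kur98}). Let $0<t<\tau<T$ and $M_\tau:=M_0\exp(K\tau)$. Constants
are independent of $k$ and $\tau$. By \eqref{eq:energy}, for almost every $t$,
\begin{equation}\label{eq:tail}
W_k(t):=\int_t^TD_k^2\leq2E_k(t)+C,\qquad E_k(t):=\int_{\RR^d}e_k(\rho_k(t)).
\end{equation}

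\begin{proof}[Proof of the second part of \eqref{eq:uniform}]
Let $d_j$ be the length of the interval
$\{a\in[0,M_\tau]:4^{j-1}<e_k(a)\leq4^j\}$. At a point where
$e_k(\rho_k(t))>4^j$, this interval lies to the left of $\rho_k(t)\leq M_\tau$, and
convexity gives $q_k\geq3\cdot4^{j-1}/d_j$. As $d_j\leq C$, we get
$q_k-1\geq4^{j-1}/d_j$ for $j\geq j_0$, with $j_0$ independent of $k$ and $\tau$.
By \eqref{eq:q} and Chebyshev's inequality,
\[
|\{e_k(\rho_k(t))>4^j\}|\leq C\,16^{-j}d_j^2\,D_k(t)^2.
\]
Also $\int\min(e_k(\rho_k(t)),4^l)\leq C4^l$, because $e_k(\rho_k)\leq\rho_k$
outside the set $\{q_k>1\}$, whose measure is bounded. So \eqref{eq:tail} gives
\[
W_k(t)\leq C_04^l+C_0D_k(t)^2\sum_{j\geq l}4^{-j}d_j^2\qquad\text{for }l\geq j_0.
\]
On the interval $I_l:=\{t<\tau:2C_04^l<W_k(t)\leq2C_04^{l+1}\}$, it follows that
$2^l\leq D_k\sum_{j\geq l}2^{-j}d_j$. Since $\int_{I_l}D_k^2\leq8C_04^l$, we obtain
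$\int_{I_l}D_k\leq8C_0\sum_{j\geq l}2^{l-j}d_j$. Sum over $l\geq L\geq j_0$, and use
the Cauchy--Schwarz inequality on the remaining interval, where
$W_k\leq2C_04^L$. This gives
\[
\int_0^\tau D_k\leq C2^L\sqrt\tau+C\sum_{j\geq L}d_j.
\]
Given $0<a<M_0$, choose $L$ with $4^{L-1}>e(a)$. For large $k$ we have
$e_k(a)<4^{L-1}$, so the last sum is at most $M_\tau-a$. Let $k\to\infty$, then
$\tau\to0$, then $a\uparrow M_0$.
\end{proof}

\begin{proof}[Proof of the first part of \eqref{eq:uniform}]
For $\theta=\exp(-\tau-Kt)$, convexity gives
$e_k(\rho_k)\leq e_k(\theta\rho_k)+(1-\theta)\rho_kq_k$. For large $k$, apply
\eqref{eq:entropy} with $f(a)=e_k(\exp(-\tau)a)$ and use \eqref{eq:q}:
\[
E_k(t)\leq\int_{\RR^d}e_k(\exp(-\tau)\rho^0)+C\tau(1+D_k(t)).
\]
For fixed $\tau$ the integrand is bounded by a multiple of $\rho^0$, uniformly for
large $k$. By Lemma \ref{lem:conv}(iv), the integral tends to
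$\int e(\exp(-\tau)\rho^0)\leq\int e(\rho^0)$. Averaging \eqref{eq:tail} over
$t\in(0,\tau)$ now gives
\[
\limsup_k\int_\tau^TD_k^2\leq2\int_{\RR^d}e(\rho^0)+C+C\limsup_k\int_0^\tau D_k.
\]
The right side stays bounded as $\tau\to0$, and the left side is nonincreasing in
$\tau$.
\end{proof}

\end{document}
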